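\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\ent}{\mathsf{ent}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\dif}{\mathsf{dif}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\disc}{\mathsf{disc}}
\newcommand{\Cop}{\mathsf{Cop}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Cnt}{\mathsf{Cnt}}
\newcommand{\dep}{\operatorname{dep}}

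\title{Decidable discriminator varieties without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study locally finite discriminator varieties with a decidable first-order theory. In the cases classified so far, decidability forces the finite simple members to be homogeneous over a bounded number of parameters, and Willard has proposed a condition of this kind as the general answer. We refute this by constructing a decidable locally finite discriminator variety of finite signature with arbitrarily large finite simple members which are rigid. Its decidability follows from a new criterion, obtained by lifting a finite duality. Lastly, we show that the theories of its subvarieties realize all Turing degrees, and that one of its decidable subvarieties is not finitely based.
\end{abstract}

\maketitle

\section{Introduction}

A variety is called \emph{decidable} if its first-order theory is. Tarski's theorem that Boolean algebras are decidable was extended to every finitely generated discriminator variety of finite signature by Burris and Werner \cite{Werner,BW}. In 1989, McKenzie and Valeriote \cite{MV} reduced the classification of all decidable locally finite varieties to two special problems. One concerns modules over finite rings. The other asks \emph{which locally finite discriminator varieties of finite signature are decidable} (see \cite[Problem 2]{WLattice}).

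The second problem has been solved when the simple members arise by adding the discriminator to unary algebras \cite{BMV,WUnary}, to lattices \cite{WLattice}, to all members of a locally finite variety \cite{VW}, or to groups from certain dihedral varieties \cite{Delic}. Each time, the answer is a form of homogeneity. Recall that a finite algebra is \emph{homogeneous} if every isomorphism between two of its subalgebras extends to an automorphism. As the candidate for a general answer, Willard \cite{WTalk} put forward a condition which he describes as a version of ``hereditarily homogeneous modulo finite''. We only need the most basic part of this proposal, which we call the \emph{homogeneity conjecture} (the name and this weak wording are ours).

\begin{quote}
\emph{If a locally finite discriminator variety of finite signature is decidable, then there is some $n$ such that each of its finite simple members becomes homogeneous after naming at most $n$ elements.}
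\end{quote}

In this paper, we show that the conjecture is false. Decidability does not force large simple algebras to have even one non-trivial automorphism.

\begin{theorem}\label{thm:main}
There is a decidable locally finite discriminator variety of finite signature which contains finite simple algebras $\alg{A}_1,\alg{A}_2,\dots$ with $|A_J|\geq J$, such that the only homomorphisms between these algebras are the identity maps.
\end{theorem}

As a consequence, we obtain locally finite varieties of finite signature which are undecidable without being hereditarily undecidable, and one which is decidable without being finitely based (see Corollary \ref{cor:degrees}). We know of no earlier examples of either kind. The classification problem of McKenzie and Valeriote itself remains open.

Our starting point is the method by which Kurz, Poiger and Teheux \cite{KPT} reprove the Keimel--Werner duality \cite{KW} for semi-primal varieties. They describe finite algebras by finite sets labelled with simple algebras, and pass to filtered colimits. We do the same with infinitely many labels. The outcome is a form of the classical sheaf representation \cite{BFW} in which the labels can be altered at the finite level. If the infinite simple algebras have a model complete theory, all labels can be cut down to a bounded size without affecting a given sentence. Rabin's theorem \cite{Rabin} then applies, as in the finitely generated case \cite{Werner,BW}. No automorphisms occur in this argument, and most of our work goes into finding rigid algebras to which it applies.

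The paper is organized as follows. In Section \ref{sec:decidability} we prove the criterion for decidability (see Theorem \ref{thm:criterion}). In Section \ref{sec:extensions} we introduce three ways to extend a finite partial algebra. In Section \ref{sec:example} we iterate them to prove Theorem \ref{thm:main}. Some open questions are collected in Section \ref{sec:conclusion}.

\section{From finite duality to decidability}\label{sec:decidability}

In this section we give a sufficient condition for decidability. We work in the following setting.

\begin{assumption}\label{ass}
$\K$ is a universal class of algebras in a finite signature containing a ternary symbol $\disc$ and constants $0,1$. In every member of $\K$ we have $0\neq 1$, and $\disc(x,y,z)$ equals $z$ if $x=y$ and $x$ otherwise. There is a computable function $\beta$ such that every $m$-generated member of $\K$ has at most $\beta(m)$ elements.
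\end{assumption}

We write $\V=\mathbb{HSP}(\K)$ and let $\K^\omega$ be the class of finite members of $\K$. The following facts are standard (see \cite[Chapter IV]{BS}). The variety $\V$ is locally finite and arithmetical, its non-trivial simple members are exactly the members of $\K$, and its finite members are finite products of members of $\K^\omega$. By congruence distributivity, every homomorphism from such a product to a member of $\K$ is a projection followed by an embedding. This is the finite duality which we now lift.

\subsection{Labelled trees}

\begin{definition}
A \emph{$\K$-tree} is a non-empty subtree of $2^{<\omega}$ without leaves, in which the nodes $u$ of a cofinite upward closed set carry labels $\alg{B}_u\in\K^\omega$, such that $\alg{B}_u\leq\alg{B}_v$ whenever $v$ extends $u$. For a branch $x$, let $\alg{B}_x\in\K$ be the union of the labels along $x$. The \emph{algebra of the tree} consists of the locally constant functions $a$ on the space of branches with $a(x)\in B_x$, under pointwise operations.
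\end{definition}

\begin{proposition}\label{prop:trees}
Every non-trivial countable member of $\V$ is isomorphic to the algebra of a $\K$-tree.
\end{proposition}

\begin{proof}
Write the algebra as the union of a chain of finite subalgebras $\alg{C}_k\cong\prod_{i\in X_k}\alg{B}_i$ with $\alg{B}_i\in\K^\omega$. The inclusion $\alg{C}_k\leq\alg{C}_{k+1}$ is given by a map $p\colon X_{k+1}\to X_k$ and embeddings $\alg{B}_{p(i)}\to\alg{B}_i$. Since the inclusion is injective, $p$ is surjective. Thus we get a finitely branching labelled forest without leaves. We make it a binary tree by inserting nodes which repeat the label of their parent and joining the roots by unlabelled nodes. After renaming elements, the embeddings are inclusions. By compactness of the space of branches, the algebra of this tree is the colimit of the $\alg{C}_k$.
\end{proof}

\subsection{A criterion for decidability}

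We write $\equiv_r$ for agreement on all unnested formulas of quantifier rank at most $r$. This relation is characterized by the $r$-round Ehrenfeucht--Fra\"iss\'e game \cite[Section 3.3]{Hodges}.

\begin{theorem}\label{thm:criterion}
Suppose that every infinite member of $\K$ is existentially closed in each of its extensions in $\K$. Then the first-order theory of $\V$ is Turing reducible to $\K^\omega$.
\end{theorem}

\begin{proof}
Fix $q$. By Robinson's test \cite[Theorem 8.3.1]{Hodges}, all embeddings between infinite members of $\K$ are elementary. By compactness, there is some $c\geq1$ such that
\begin{equation}\label{eq:absolute}
(\alg{B},\bar a)\equiv_q(\alg{C},\bar a)\quad\text{whenever }\alg{B}\leq\alg{C}\in\K,\ |B|\geq c,\ \bar a\in B^{\leq q}.
\end{equation}

Let $\Gamma$ be the algebra of a $\K$-tree, and call a node $u$ \emph{large} if $|B_u|\geq c$. We define new labels $\alg{B}'_u\leq\alg{B}_u$. Nodes which are not large keep their labels. If $u$ is a minimal large node, let $\alg{B}'_u$ be generated by $c$ distinct elements, which include the label of the parent of $u$ if there is one. Put $\alg{B}'_v=\alg{B}'_u$ for all $v$ extending $u$. The new labels have at most $\beta(c)$ elements. We claim that the algebra $\Gamma'$ of the new tree satisfies $\Gamma'\equiv_q\Gamma$.

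Let $Z$ be the set of branches without large nodes. We have $\alg{B}'_x=\alg{B}_x$ for $x\in Z$, and $|B'_x|\geq c$ otherwise. After $k$ rounds of the game, we maintain the following condition on the chosen tuples $\bar a\in\Gamma^k$ and $\bar a'\in(\Gamma')^k$:
\begin{equation}\label{eq:game}
\bar a(x)=\bar a'(x)\text{ for }x\in Z,\qquad
(\alg{B}_x,\bar a(x))\equiv_{q-k}(\alg{B}'_x,\bar a'(x))\text{ for all }x.
\end{equation}
For $k=0$ it follows from \eqref{eq:absolute}. Suppose that $b\in\Gamma$ is played (the other case is symmetric). Given a branch $x$, choose a labelled node $v$ on $x$ such that $\bar a,b,\bar a'$ are constant on the set $[v]$ of branches through $v$, with values in $B_v,B_v,B'_v$, respectively.

If $x\in Z$, we answer with the constant $b(x)$ on $[v]$. The two extended tuples coincide on $[v]$, so \eqref{eq:game} holds there by \eqref{eq:absolute}. If $x\notin Z$, choose $e\in B'_x$ with
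$$(\alg{B}_x,\bar a(x),b(x))\equiv_{q-k-1}(\alg{B}'_x,\bar a'(x),e),$$
and move $v$ along $x$ until $v$ is large and $e\in B'_v$. By \eqref{eq:absolute}, this equivalence passes down to $\alg{B}_v,\alg{B}'_v$ and then up to $\alg{B}_y,\alg{B}'_y$ for all $y\in[v]$. Since $[v]\cap Z=\varnothing$, we can answer with the constant $e$ on $[v]$. Finitely many disjoint sets $[v]$ cover all branches, so these answers combine to an element of $\Gamma'$. Atomic formulas are evaluated pointwise, so \eqref{eq:game} for $k=q$ proves the claim.

By Proposition \ref{prop:trees} and the L\"owenheim--Skolem theorem, a sentence therefore has a non-trivial model in $\V$ if and only if, for some $s$, it holds in the algebra of a $\K$-tree whose labels have at most $s$ elements. We may take their universes inside $\{1,\dots,s\}$. For fixed $s$, and given the list of possible labels, this translates effectively into the monadic second-order theory of $2^{<\omega}$, where finiteness is definable. Indeed, the tree and its labelling are coded by finitely many sets. An element is coded by a map $a$ from the tree to $\{1,\dots,s\}$ such that, for all but finitely many $u$, the value $a(u)$ lies in $B_u$ and equals the value at the parent of $u$. An unnested atomic formula holds if and only if it holds at all but finitely many nodes. This monadic theory is decidable \cite{Rabin}, so the sentences satisfiable in $\V$ can be enumerated from $\K^\omega$.

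The sentences valid in $\V$ can be enumerated from $\K^\omega$ as well, because an identity in $m$ variables holds in $\V$ if and only if it holds in all members of $\K$ with at most $\beta(m)$ elements.
\end{proof}

\section{Three extensions of partial algebras}\label{sec:extensions}

To apply Theorem \ref{thm:criterion}, we need algebras in which large subalgebras contain witnesses for existential formulas, while small sets generate little. In this section we introduce three extensions for this purpose. \emph{Copies} supply the witnesses. A \emph{relay} generates the copies, along paths too long for the relevant formulas to follow. A \emph{counter} ensures that every large subalgebra contains the elements needed to run the relay.

\subsection{Reflecting subsets}

A \emph{partial algebra} will be a finite set with partial binary operations $\step,\out,\ent,\app,\dif$ and a partial ternary operation $\pair$. An \emph{edge} is a true equation $o(\bar a)=b$ for one of these operations, with \emph{inputs} $\bar a$ and \emph{output} $b$. A homomorphism is a map sending edges to edges, and a subalgebra is a subset closed under the operations where they are defined.

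\begin{definition}
Let $U$ be a partial algebra and $F\subseteq U$. A \emph{local map over $F$} is a partial injection $h$ of $U$ which fixes $F$ pointwise and sends every edge within its domain to an edge.

For tuples $\bar c,\bar c'$ we write $\bar c\approx_r\bar c'$ \emph{over $F$} if, for every $S\subseteq U$ with $|S|\leq r$, some local map over $F$ is defined on $S$ and sends $\bar c$ to $\bar c'$, and another one is defined on $S$ and sends $\bar c'$ to $\bar c$.

A subset $D\subseteq U$ is \emph{$r$-reflecting over $F$} if for every $\bar c\in U^{\leq r}$ there is a tuple $\bar c'$ in $D$ with $\bar c\approx_r\bar c'$ over $F$ and $c'_i=c_i$ whenever $c_i\in D$.
\end{definition}

All our extensions $U^+\supseteq U$ have two features in common. First, every new edge has a new input, so $U$ is a subalgebra. Secondly, the new elements are formal expressions built from elements of $U$ and from indices. The \emph{support} of an element is the set of members of $U$ occurring in it, and $U^+[D]$ denotes the set of elements with support in $D\subseteq U$. By substitution, every partial injection $h$ of $U$ extends to a partial injection $h^+$ of $U^+$.

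\begin{definition}
The extension is \emph{uniform over $F\subseteq U$ of width $w$} if every $u\in U^+$ has a set $\dep(u)\subseteq U$ of at most $w$ elements, containing its support and equal to $\{u\}$ for $u\in U$, with the following property. For each local map $h$ of $U$ over $F$, the map $h^+$ preserves every edge all of whose elements $u$ satisfy $\dep(u)\subseteq\operatorname{dom}h$. We put $F^+=F\cup\{u\mid\dep(u)=\varnothing\}$.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $U^+$ be uniform over $F$ of width $w$. If $D$ is $2rw$-reflecting over $F$ in $U$, then $U^+[D]$ is $r$-reflecting over $F^+$ in $U^+$. All local maps required for this can be chosen as restrictions of maps $h^+$.
\end{lemma}

\begin{proof}
Let $\bar c$ have length at most $r$ and let $\bar x$ list the union of the supports of its entries. Choose $\bar x'$ in $D$ by reflection, and obtain $\bar c'$ by substituting $\bar x'$ for $\bar x$. Entries in $U^+[D]$ are unchanged. Given $S$ with $|S|\leq r$, there is a local map $h$ over $F$ which sends $\bar x$ to $\bar x'$ and is defined on $\dep(u)$ for all $u$ in $\bar c$ or $S$. The restriction of $h^+$ to $F^+\cup\bar c\cup S$ is a local map sending $\bar c$ to $\bar c'$. The other direction is symmetric.
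\end{proof}

\subsection{Copies}

The first extension attaches copies of all small configurations which already occur in $U$. It is close in spirit to the co-retracts used by Rossman \cite{Rossman}.

\begin{definition}
Let $n\geq2$. A \emph{pattern} of arity $t$, where $1\leq t\leq n$, is a partial algebra on $\{1,\dots,t\}\sqcup\{1',\dots,n'\}$ in which every edge has a primed input. For every repetition-free $\bar x\in U^t$, every pattern $P$ of arity $t$ and every $1\leq k\leq n$, we add the \emph{piece}
$$\{(\bar x,P,k,i)\mid 1\leq i\leq n\}$$
with \emph{base} $\bar x$. The piece is \emph{active} if $i\mapsto x_i$ extends to a homomorphism $P\to U$. In this case we add the edges of $P$, reading $i$ as $x_i$ and $i'$ as $(\bar x,P,k,i)$. The resulting partial algebra is $\Cop_n(U)$.
\end{definition}

Write $H=\Cop_n(U)$. Choosing a homomorphism for each active piece, and mapping inactive pieces arbitrarily, yields a retraction $\rho\colon H\to U$. The extension is uniform of width $2n$ over any set, where $\dep(u)$ consists of the base and the $\rho$-image of the piece of $u$. If $D$ is a subalgebra of $U$, then $H[D]$ is a subalgebra of $H$.

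\begin{lemma}\label{lem:copies}
There is a computable function $\nu\geq2$ with the following property. If $D$ is a non-empty subalgebra of $U$ containing $F$ and $n\geq\nu(r,|F|)$, then $H[D]$ is $r$-reflecting over $F$ in $H$.
\end{lemma}

\begin{proof}
We first describe how to copy a set $X\subseteq H$ with $|X|\leq n-2$. Consider the edges within $X$ which involve an element outside $H[D]$. Each of them has an input outside $H[D]$, since $H[D]$ is a subalgebra. Its elements in $H[D]$ lie in $D$, since an edge meeting a piece stays within that piece and its base. These edges therefore form a pattern with base $X\cap D$ (if this set is empty, use any element of $D$). The corresponding pieces are active, as witnessed by $\rho$. There are $n$ of them, so we can choose one, say $Z$, which misses $X$ and differs from any one prescribed piece. We get a local map $g\colon X\to H[D]$ which fixes $X\cap H[D]$ and sends the rest of $X$ into $Z$. Every edge of $H$ meeting $Z$ is the $g$-image of an edge within $X$.

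Now let $\bar c\in H^{\leq r}$. Up to isomorphism over $F\cup\bar c$, there are boundedly many sets $F\cup\bar c\cup S$ with $|S|\leq r$, each taken with the edges it contains. Let $X$ be the union of a system of representatives. Its size is computably bounded in terms of $r$ and $|F|$. Let $\nu$ exceed both this bound and $|F|+2r$ by at least $2$. Copy $X$ as above and put $\bar c'=g(\bar c)$.

Let $|S|\leq r$. The isomorphism from $F\cup\bar c\cup S$ to its representative, followed by $g$, is a local map over $F$ sending $\bar c$ to $\bar c'$. For the other direction, put $Y=F\cup\bar c'\cup S$, and copy $Y\setminus Z$ by a map $g'$ using a piece different from $Z$. Define $h$ on $Y$ to be $g'$ on $Y\setminus Z$, to be $g^{-1}$ on $Y\cap Z\cap g(X)$, and to be the identity on the remaining elements, which lie in $Z$ and belong to no edge. The three images lie in the disjoint sets $H[D]\setminus Z$, $H\setminus H[D]$ and $Z$, so $h$ is injective. Edges missing $Z$ are preserved by $g'$. An edge meeting $Z$ has its other elements in $D$, where $h$ is the identity, so it is sent to the edge it was copied from. Finally, $h$ fixes $F$ and $h(\bar c')=\bar c$.
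\end{proof}

The pieces need not be generated by their bases. We record the connection between them in a permutation $\pi$ of $H^2$. For a base $\bar x$, let $z_1(\bar x),\dots,z_s(\bar x)$ be all new elements with this base, listed in a fixed order of the indices $(P,k,i)$. Put $\sigma(y)=(y,y)$ for bases of length one and $\sigma(\bar xy)=(z_1(\bar x),y)$ for longer ones. Let $\pi$ be the product of the disjoint cycles
$$\sigma(\bar x)\mapsto(z_1(\bar x),z_1(\bar x))\mapsto\dots\mapsto(z_s(\bar x),z_s(\bar x))\mapsto\sigma(\bar x).$$

\begin{lemma}\label{lem:pi}
The permutation $\pi$ commutes with all maps $h^+$. Moreover, the following hold.
\begin{enumerate}[(i)]
\item For $E\subseteq H$, the set $E^2$ is $\pi$-invariant if and only if $E=H[E\cap U]$.
\item If $|U|\geq2$, then $y\in H$ lies in $U$ if and only if $\pi(u,y)\neq(u,y)$ for some $u\neq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
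If $E^2$ is invariant, induction on the length of $\bar x$ shows that the cycle of $\bar x$ lies in $E^2$ if all entries of $\bar x$ lie in $E$, and misses $E^2$ otherwise. Hence $E=H[E\cap U]$. The other assertions are immediate from the definition.
\end{proof}

\subsection{Relays}

The second extension computes a permutation of pairs in many steps.

\begin{definition}
Let $\pi$ be a permutation of $U^2$ and $L\geq3$. To obtain $\Rel_L(U,\pi)$, we add \emph{keys} $\lambda_0,\dots,\lambda_{L-1}$, \emph{states} $(p,i)$ with $p\in U^2$ and \emph{position} $0\leq i<2L$, and the edges
\begin{align*}
\pair(x,y,\lambda_0)&=((x,y),1),\\
\step((p,i),\lambda_{i\bmod L})&=\begin{cases}(p,i+1)&\text{if }i<2L-1,\\(\pi(p),0)&\text{if }i=2L-1,\end{cases}\\
\out(((x,y),0),\lambda_0)&=x,\qquad\out(((x,y),L),\lambda_0)=y,
\end{align*}
for $x,y\in U$. The states at positions $0$ and $L$ are called \emph{ports}.
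\end{definition}

Write $R=\Rel_L(U,\pi)$. The new $\step$-edges arrange the states in cycles. Following these cycles, we see that
\begin{equation}\label{eq:relay}
\begin{gathered}
\text{the subalgebras of $R$ containing all keys are exactly the sets $R[E]$,}\\
\text{where $E$ is a subalgebra of $U$ and $E^2$ is $\pi$-invariant.}
\end{gathered}
\end{equation}
The point of the next lemma is that its bound does not depend on $\pi$.

\begin{lemma}\label{lem:relay}
Let $L\geq(r+1)^2+2$. If $E$ is $4r$-reflecting over $F$ in $U$ and $E^2$ is $\pi$-invariant, then $R[E]$ is $r$-reflecting over $F\cup\{\lambda_0,\dots,\lambda_{L-1}\}$ in $R$.
\end{lemma}

\begin{proof}
The extension $R^\circ=\Rel_L(U,\mathrm{id})$ is uniform over $F$ of width $2$. By Lemma \ref{lem:lift}, the statement holds for $R^\circ$, with local maps which preserve positions and send non-states to non-states.

For $L<s<2L-1$, let $\theta_s\colon R\to R^\circ$ send $(p,i)$ to $(\pi(p),i)$ if $i>s$, and fix all other elements. This bijection maps $R[E]$ onto $R^\circ[E]$. Both $\theta_s$ and its inverse preserve all edges, except possibly the $\step$-edges leaving position $s$.

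Given $\bar c\in R^{\leq r}$, choose a set $I$ of $r+1$ consecutive integers strictly between $L$ and $2L-1$ which contains no position of an entry of $\bar c$. Then $\bar d=\theta_s(\bar c)$ does not depend on $s\in I$. Choose $\bar d'$ in $R^\circ[E]$ by reflection. It has the same positions as $\bar d$, so $\bar c'=\theta_s^{-1}(\bar d')$ does not depend on $s\in I$ either. This tuple lies in $R[E]$ and retains the entries of $\bar c$ in $R[E]$.

Given $S$ with $|S|\leq r$, choose $s\in I$ which is not the position of a member of $S$. Take a position-preserving local map $h$ of $R^\circ$ with $h(\bar d)=\bar d'$, whose domain consists of $F$, the keys, $\bar d$ and $\theta_s(S)$. Position $s$ occurs neither in its domain nor in its image. Thus $\theta_s^{-1}h\theta_s$ is the required local map of $R$. The other direction is symmetric.
\end{proof}

\subsection{Counters}

In the third extension, a list of $t$ distinct elements yields the key needed to work with lists of length $t+1$.

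\begin{definition}
Let $M,T\geq3$, and let $F\subseteq U$ be listed in a fixed order. Put $\ell_t=M+t-1$ and $Q=T+|F|$. To obtain $\Cnt_{M,T}(U,F)$, we add \emph{keys} $\kappa_0,\dots,\kappa_{\ell_T-1}$ and \emph{states} $(\bar x,i)$, where $\bar x\in U^t$, $1\leq t\leq T$ and $i\in\mathbb{Z}/Q\ell_t\mathbb{Z}$. We call $t$ the \emph{length} and $i$ the \emph{position} of the state. It is a \emph{port} if $\ell_t$ divides $i$. The keys $\kappa_0,\dots,\kappa_{M-1}$ are \emph{initial}.

The \emph{output list} $o_0(\bar x),o_1(\bar x),\dots$ consists of the entries of $\bar x$. If $\bar x$ is repetition-free, they are followed by $\kappa_{\ell_t}$ in case $t<T$, and by the members of $F$ in case $t=T$. For $\bar x,\bar y\in U^t$ and $y\in U$, the new edges are
\begin{align*}
\step((\bar x,i),\kappa_{i\bmod\ell_t})&=(\bar x,i+1),\\
\out((\bar x,p\ell_t),\kappa_0)&=o_p(\bar x)&&\text{if $o_p(\bar x)$ exists},\\
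\ent(y,\kappa_0)&=((y),1),\\
\app((\bar x,0),y)&=(\bar xy,1)&&\text{if }t<T,\\
\dif((\bar x,i),(\bar y,i'))&=((x_k),1)&&\text{if $t\geq2$ and $k$ is least with $x_k\neq y_k$}.
\end{align*}
\end{definition}

The extension $C=\Cnt_{M,T}(U,F)$ is uniform over $F$ of width $T$. If $E$ is a subalgebra of $U$ containing $F$, then $C[E]$ is a subalgebra of $C$. Conversely, we have the following.

\begin{lemma}\label{lem:large}
Let $N$ be a subalgebra of $C$ containing the initial keys, and let $E=N\cap U$. If $|E|\geq T$, then $F\subseteq E$ and $N=C[E]$. Otherwise, $|N|$ is bounded by a computable function of $M$, $T$ and $|F|$.
\end{lemma}

\begin{proof}
Suppose that $N$ contains $\kappa_0,\dots,\kappa_{\ell_t-1}$, as it does for $t=1$. Using $\ent$, $\app$, $\step$ and $\out$, we see that a state of length at most $t$ lies in $N$ if and only if its entries lie in $E$. If $|E|\geq T$, some repetition-free tuple in $E^t$ yields the next key or, for $t=T$, all of $F$. The first assertion follows by induction.

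Now let $|E|<T$. If the tuples of two states of $N$ of the same length $t\geq2$ first differ at place $k$, then $\dif$ and the case $t=1$ show that both $k$-th entries lie in $E$. Hence at most $T^t$ tuples of length $t$ occur in states of $N$.
\end{proof}

\subsection{Small generating sets}

It remains to control what small sets generate. Put $d(0)=0$ and $d(m)=d(m-1)+(m+4)^2$. Let $f(m)\geq m$ be the number of terms in $m$ variables of depth at most $d(m)$.

\begin{definition}
A partial algebra is \emph{$K$-shallow} if, for every $m\leq K-2$, each term which is defined under an assignment with at most $m$ distinct values has depth at most $d(m)$.
\end{definition}

In particular, $m\leq K-2$ elements then generate at most $f(m)$ elements. By the next lemma, this bound survives any number of extensions.

\begin{lemma}\label{lem:shallow}
If $U$ is $K$-shallow, then so are $\Cop_n(U)$, $\Rel_L(U,\pi)$ for $L\geq K$, and $\Cnt_{M,T}(U,F)$ for $M\geq K$.
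\end{lemma}

\begin{proof}
For $\Cop_n(U)$, apply the retraction $\rho$. Consider a relay or a counter. We call the edges of $U$ \emph{old}, reserve the names $\step$ and $\out$ for new edges, and call the remaining new edges \emph{entry edges}. An entry edge outputs a state at position $1$. Let $S$ have at most $m\leq K-2$ elements, including $k$ keys and $e$ states. If $k=e=0$, all evaluations take place in $U$. So assume $k+e\geq1$.

Generate $\langle S\rangle$ one element at a time. Any $K$ consecutive steps on a cycle use distinct keys. Thus, as long as at most $m$ keys are present, each generated state is reached by at most $m$ steps from a state in $S$ or from the output of an entry edge. In this way at most one port is reached from each state in $S$, and none from position $1$. Hence $\out$-edges yield at most $e$ elements, and the number of keys never exceeds $k+e\leq m$. If $k=0$, no $\out$-edge is used at all. In either case, at most $m-1$ elements of $U$ belong to $S$ or are outputs of $\out$-edges in $\langle S\rangle$.

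Now follow a branch of a term defined on $S$, from a leaf to the root. Each run of $\step$-edges has length at most $m$. After the first entry edge no port is reached, so only $\step$-edges and new $\dif$-edges can follow. There is at most one of the latter, since its output has length $1$. This final part of the branch has at most $2(m+1)$ edges.

Before the first entry edge, the branch consists of $\step$- and $\out$-edges, followed by old edges. The old edges belong to a term over $U$ with at most $m-1$ values at its leaves, so there are at most $d(m-1)$ of them. Every $\out$-edge but the last outputs a key. The indices of these keys strictly increase, because a key output by a cycle has a larger index than all keys used on that cycle. So there are at most $m+1$ such $\out$-edges, counting the last, and at most $m+2$ runs of $\step$-edges. The total length is at most
$$(m+1)+m(m+2)+d(m-1)+2(m+1)\leq d(m).\qedhere$$
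\end{proof}

We also need a bound for sets which may contain all initial keys. It holds because a sufficiently long counter gets stuck.

\begin{lemma}\label{lem:stuck}
There is a computable function $\tau$ with $\tau(W)\geq\max(W,3)$ and the following property. Let $W\geq1$, let $T=\tau(W)$ and let $U$ be $T$-shallow. Then every set $S$ of at most $W$ elements of $C=\Cnt_{M,T}(U,F)$ satisfies $\langle S\rangle\subseteq C[Y]$ for some $Y\subseteq U$ with $|Y|\leq(W+1)T$.
\end{lemma}

\begin{proof}
Put $t_0=1$, $t_{k+1}=f(2W+W^2+Wt_k)+2$ and $\tau(W)=t_{W+1}$. Assign the length $s$ to the key $\kappa_{\ell_s}$. One of the $W+1$ intervals $(t_k,t_{k+1}]$ contains no length of a member of $S$. Fix it and put $t=t_{k+1}-1$. Each state in $S$ is either \emph{short}, of length at most $t_k$, or \emph{long}, of length at least $t+2$. Let $E$ be the subalgebra of $U$ generated by
\begin{itemize}
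\item the set $S\cap U$ and all entries of the short states in $S$;
\item for each long state in $S$, the output of the first port at or after it, if this output exists and lies in $U$;
\item for each ordered pair of long states in $S$, the entry of the first tuple which follows their longest common prefix, if there is one.
\end{itemize}
There are at most $2W+W^2+Wt_k\leq T-2$ generators, so $|E|\leq t-1$. We claim that the following elements form a subalgebra of $C$:
\begin{enumerate}[(a)]
\item the members of $E$ and all keys except $\kappa_{\ell_t}$;
\item all states of length at most $t$ with entries in $E$;
\item all states reached from a long state in $S$ by zero or more steps not using $\kappa_{\ell_t}$;
\item all states $(\bar xy,i)$ with $y\in E$ and $1\leq i\leq\ell_t$, where $\bar x\in E^t$ or $\bar x$ is the tuple of a long state in $S$.
\end{enumerate}
Closure under the edges of $U$ and under $\ent$ is clear. So is closure under $\step$, since leaving position $\ell_t$ in (d) requires $\kappa_{\ell_t}$. There are no ports in (d), so $\app$ leads to (b) or (d).

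The ports in (c) are among those considered in the definition of $E$, since $\kappa_{\ell_t}$ is used between any two ports of these cycles. They output members of $E$ or keys $\kappa_{\ell_s}$ with $s>t$. A repetition-free tuple in (b) has length $s\leq|E|<t$, so the ports in (b) output members of $E$ or keys $\kappa_{\ell_s}$ with $s<t$. This gives closure under $\out$.

For $\dif$, we must check that the extracted entry lies in $E$. If the first tuple has an entry outside $E$, both tuples have length at least $t+2$. Each of them is then the tuple of a long state in $S$, possibly followed by one member of $E$. The extracted entry is either this last member or one of the generators of the third kind.

This proves the claim. The subalgebra contains $S$, so we can let $Y$ consist of $E$ and the entries of the long states in $S$.
\end{proof}

\section{The counterexample}\label{sec:example}

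In this section we stack the three extensions and prove Theorem \ref{thm:main}.

\subsection{The finite simple algebras}

Starting with $M_1=3$, we define computable parameters for $j\geq1$ in the following order:
\begin{gather*}
W_j=(j+M_1+\dots+M_j)\prod_{i<j}w_i,\qquad r_j=j\prod_{i<j}(2w_i),\qquad T_j=M_{j+1}=\tau(W_j),\\
L_j=(2r_jT_j+1)^2+2,\qquad n_j=\nu(8r_jT_j,T_j),\qquad w_j=4n_jT_j.
\end{gather*}
Note that $M_j\leq M_{j+1}\leq L_j$.

\begin{definition}
Fix $J\geq1$. Let $G_{J+1}=F_{J+1}$ consist of $M_{J+1}$ elements $\kappa_0,\kappa_1,\dots$, with the single edge $\step(\kappa_0,\kappa_0)=\kappa_1$. For $j=J,\dots,1$, put
$$H_j=\Cop_{n_j}(G_{j+1}),\qquad R_j=\Rel_{L_j}(H_j,\pi),\qquad G_j=\Cnt_{M_j,T_j}(R_j,F'_j).$$
Here $\pi$ is the permutation of Lemma \ref{lem:pi}, the list $F'_j$ consists of $F_{j+1}$ followed by the keys of the relay $R_j$, and $F_j$ is the list of initial keys of the counter $G_j$. New elements are always tagged with $j$.

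The algebra $\alg{A}_J$ has universe $G_1\sqcup\{0\}$. All undefined values of the six operations are set to $0$. We add the discriminator, the constant $0$ and constants for the three members of $F_1$, one of which is called $1$.
\end{definition}

By Lemma \ref{lem:shallow} and downward induction, $G_{j+1}$ and $R_j$ are $T_j$-shallow. As an extension of $G_{j+1}$, the partial algebra $G_j$ is uniform over $F_{j+1}$ of width $w_j$. Indeed, each element of $G_j$ involves at most $2T_j$ elements of $H_j$, and $\pi$ commutes with substitution. From now on, $G_j[D]$ refers to supports in $G_{j+1}$. Its size is computably bounded in terms of $j$ and $|D|$, and it is a subalgebra whenever $D$ is a subalgebra containing $F_{j+1}$.

\begin{proposition}\label{prop:locfin}
There is a computable function $\beta$ such that, for all $J$, every $m$-generated subalgebra of $\alg{A}_J$ has at most $\beta(m)$ elements.
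\end{proposition}

\begin{proof}
Let $m\geq1$. The sizes of the $\alg{A}_J$ with $J<m$ can be computed, so assume $J\geq m$. Let $S_1$ consist of $F_1$ and the non-zero generators. Let $S_{i+1}\subseteq G_{i+1}$ consist of $F_{i+1}$ and the supports of all members of $S_i$. Then $|S_m|\leq W_m$. By Lemma \ref{lem:stuck}, the subalgebra $D_m$ of $G_m$ generated by $S_m$ has a size which is computably bounded in terms of $m$. For $i=m-1,\dots,1$, the set $D_i=G_i[D_{i+1}]$ is a subalgebra of $G_i$ containing $S_i$, again of computably bounded size. Every subset is closed under the discriminator, so $D_1\cup\{0\}$ is a subalgebra of $\alg{A}_J$ containing the generators.
\end{proof}

Call a subalgebra $\alg{N}\leq\alg{A}$ \emph{$j$-closed} if for every $\bar c\in A^j$ there is some $\bar c'\in N^j$ which satisfies the same unnested atomic formulas and has $c'_i=c_i$ whenever $c_i\in N$. A subalgebra which is $j$-closed for all $j$ is existentially closed.

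\begin{proposition}\label{prop:closed}
There is a computable function $\gamma$ with $\gamma(j)\geq j$ such that, for all $J$, every subalgebra $\alg{N}\leq\alg{A}_J$ with at least $\gamma(j)$ elements is $j$-closed.
\end{proposition}

\begin{proof}
Taking $\gamma(j)>|A_J|$ for all $J<j$, we may assume $J\geq j$. Put $N_i=N\cap G_i$, so that $F_1\subseteq N_1$. Suppose that $F_i\subseteq N_i$ and that $|N_i|$ exceeds the bound of Lemma \ref{lem:large} for the counter $G_i$. That lemma, together with \eqref{eq:relay} and Lemma \ref{lem:pi}(i), yields
\begin{equation}\label{eq:full}
F_{i+1}\subseteq N_{i+1}\quad\text{and}\quad N_i=G_i[N_{i+1}].
\end{equation}
In particular, $|N_i|$ is then computably bounded in terms of $i$ and $|N_{i+1}|$. We can therefore compute $\gamma(j)$ so that \eqref{eq:full} holds for all $i\leq j$.

By Lemma \ref{lem:copies}, the set $N\cap H_j$ is $8r_jT_j$-reflecting over $F_{j+1}$ in $H_j$. By Lemma \ref{lem:relay}, the set $N\cap R_j$ is $2r_jT_j$-reflecting over $F'_j$ in $R_j$. By Lemma \ref{lem:lift}, the set $N_j$ is $r_j$-reflecting over $F_j$ in $G_j$. Applying Lemma \ref{lem:lift} to $G_i\supseteq G_{i+1}$ for $i=j-1,\dots,1$, we find that $N_1$ is $j$-reflecting over $F_1$ in $G_1$.

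Given $\bar c\in A_J^j$, keep the entries equal to $0$ and apply reflection to the others. The local maps in both directions preserve equalities, inequalities, constants and edges. They also preserve definedness of an operation, since its output can be put into the set $S$. Thus the two tuples satisfy the same unnested atomic formulas in $\alg{A}_J$.
\end{proof}

\begin{proposition}\label{prop:rigid}
If $h\colon\alg{A}_J\to\alg{A}_{J'}$ is a homomorphism, then $J=J'$ and $h$ is the identity.
\end{proposition}

\begin{proof}
Since $\alg{A}_J$ is simple and $0\neq1$, the map $h$ is injective. We use the same names for corresponding sets and keys of the two algebras. We show by induction on $j\leq\min(J,J')+1$ that $h$ maps $G_j$ into $G_j$ and fixes $F_j$ pointwise. This is clear for $j=1$. Suppose it holds for some $j\leq\min(J,J')$.

An element $y\in G_j$ lies in $R_j$ if and only if $\ent(y,\kappa_0)\neq0$, where $\kappa_0\in F_j$. So $h$ maps $R_j$ into $R_j$. Choose distinct $y_1,\dots,y_{T_j}\in R_j$, which is possible since $|F_{j+1}|=T_j$. If $h$ fixes the first $\ell_t$ keys of the counter, it sends each state $(y_1\dots y_t,i)$ to $(h(y_1)\dots h(y_t),i)$. Both tuples are repetition-free, so the $\out$-edges show that $h$ fixes the next key or, for $t=T_j$, every member of $F'_j$. Thus $h$ fixes $F_{j+1}$ and the keys of the relay.

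An element $y\in R_j$ lies in $H_j$ if and only if $\pair(y,y,\lambda_0)\neq0$. So $h$ maps $H_j$ into $H_j$. It commutes with $\pi$, because both coordinates of $\pi(x,y)$ are given by fixed terms in $x$, $y$ and the keys of the relay. By Lemma \ref{lem:pi}(ii), it maps $G_{j+1}$ into $G_{j+1}$. This completes the induction.

For $\kappa_0\in F_j$, we have $\step(\kappa_0,\kappa_0)\neq0$ in $\alg{A}_J$ if and only if $j=J+1$. Therefore $J=J'$. Finally, $G_j$ is generated by $G_{j+1}\cup F_j$, by Lemma \ref{lem:large}, \eqref{eq:relay} and Lemma \ref{lem:pi}(i). Hence $\alg{A}_J$ is generated by $F_1\cup\dots\cup F_{J+1}$, which $h$ fixes pointwise.
\end{proof}

\subsection{The variety and its subvarieties}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\beta$ and $\gamma$ be as above. Let $\K$ be the class of all algebras in the signature of the $\alg{A}_J$ such that
\begin{enumerate}[(i)]
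\item $\disc$ is the discriminator and $0\neq1$,
\item for all $m\geq1$, every $m$-generated subalgebra has at most $\beta(m)$ elements,
\item for all $j\geq1$, every subalgebra with at least $\gamma(j)$ elements is $j$-closed.
\end{enumerate}
These conditions pass to subalgebras. A failure of (iii), given by $\alg{N}$ and $\bar c$, persists in the subalgebra generated by $\bar c$ and $\gamma(j)$ distinct elements of $N$. So an algebra belongs to $\K$ if and only if its finitely generated subalgebras do. By (ii) and finiteness of the signature, $\K$ is universal and satisfies Assumption \ref{ass}. We may take $\beta$ increasing. For a finite algebra, only $m$ and $j$ up to its size then have to be checked, so $\K^\omega$ is decidable. By (iii), infinite members of $\K$ are existentially closed in their extensions in $\K$.

By Theorem \ref{thm:criterion}, the locally finite discriminator variety $\V=\mathbb{HSP}(\K)$ is decidable. It contains every $\alg{A}_J$ by Propositions \ref{prop:locfin} and \ref{prop:closed}. Clearly $|A_J|\geq J$, and Proposition \ref{prop:rigid} concludes the proof.
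\end{proof}

\begin{corollary}
The homogeneity conjecture is false.
\end{corollary}

\begin{proof}
Suppose that $\alg{A}_J$ is homogeneous after naming $n$ elements. Since it is rigid, distinct elements have distinct quantifier-free types over the named ones. The number of these types is bounded in terms of $n$ and $\beta(n+1)$, and hence so is $J$.
\end{proof}

Recall that a variety is \emph{hereditarily undecidable} if every subtheory of its theory is undecidable.

\begin{corollary}\label{cor:degrees}
For every set $X$ of positive integers, $\V$ has a subvariety $\V_X$ whose theory is Turing equivalent to $X$. In particular, among the locally finite discriminator varieties of finite signature there are
\begin{enumerate}[(i)]
\item undecidable varieties which are not hereditarily undecidable,
\item decidable varieties which are not finitely based.
\end{enumerate}
\end{corollary}

\begin{proof}
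Let $\K_X$ consist of the members of $\K$ into which no $\alg{A}_J$ with $J\in X$ embeds, and let $\V_X=\mathbb{HSP}(\K_X)$. Theorem \ref{thm:criterion} applies to $\K_X$. Since $\alg{A}_J$ can be computed from $J$ and $|A_J|\geq J$, the class $\K_X^\omega$ is computable from $X$, and so is the theory of $\V_X$. Conversely, Proposition \ref{prop:rigid} shows that $J\notin X$ if and only if $\alg{A}_J\in\V_X$. This holds if and only if the existential sentence describing a copy of $\alg{A}_J$ is satisfiable in $\V_X$.

For (i), let $X$ be undecidable. The theory of $\V_X$ contains the decidable theory of $\V$. For (ii), let $X$ consist of all positive integers. By Proposition \ref{prop:rigid}, a non-principal ultraproduct of the $\alg{A}_J$ lies in $\K_X$, while none of its factors lies in $\V_X$. Thus $\V_X$ is not finitely based.
\end{proof}

\section{Concluding Remarks and Further Research}\label{sec:conclusion}

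We showed that model completeness of the infinite simple algebras can replace homogeneity of the finite ones as a source of decidability. A solution to the problem of McKenzie and Valeriote therefore has to allow for simple algebras without any symmetry.

Our axioms for $\K$ form a computable but infinite list. This leaves room for the following restricted form of the conjecture.

\begin{question}
Does the homogeneity conjecture hold for finitely based varieties?
\end{question}

In $\alg{A}_J$, the formula $\ent(x,y)\neq0$ linearly orders the first keys of $F_1,\dots,F_J$. So $\K$ has unstable members, which suggests another restriction.

\begin{question}
Does the homogeneity conjecture hold if all simple members of the variety are stable?
\end{question}

Lastly, the proof of Theorem \ref{thm:criterion} shows that every sentence satisfiable in $\V$ is satisfiable in a finitely generated subvariety.

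\begin{question}
Does every decidable locally finite discriminator variety of finite signature have this property?
\end{question}

\end{document}
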